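\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\jz}{$\langle\vee,0\rangle$}
\newcommand{\jzs}{\jz-semi\-lat\-tice}
\newcommand{\jzh}{\jz-ho\-mo\-mor\-phism}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\bve}[2]{\Vert#1=#2\Vert}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cG}{\mathcal{G}}
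\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\J}{J}

\begin{document}

\title[Lifting finite diagrams]{Lifting finite diagrams of distributive
semilattices by finite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every commutative diagram of finite distributive \jzs s,
indexed by a finite lattice, is isomorphic to the diagram of congruence
lattices of a commutative diagram of finite lattices. This solves a problem
of Wehrung, raised with his negative solution of Dilworth's Congruence Lattice
Problem. We also determine the finite posets over which all diagrams have
such a representation: they are those whose intervals are lattices. The
theorem fails for the countable lattice of all finite sets of natural numbers.
The main tool is an amalgamation theorem for lattices, valid in every
dimension, based on placements of rooks on a chessboard.
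\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Origin of the problem}
Congruence lattices of lattices are distributive~\cite{FuNa}, and by a theorem
of Dilworth every finite distributive lattice is the congruence lattice of a
finite lattice (see~\cite{GrSc}). Dilworth's Congruence Lattice Problem (CLP)
asked for the infinite analogue: can each distributive \jzs\ be realized as
the semilattice $\Conc L$ of compact congruences of a lattice~$L$? Such a
semilattice is a directed union of finite distributive
\jz-subsemilattices~\cite{Ersh,Pudl}. Pudl\'ak~\cite{Pudl} therefore proposed
to represent all the finite pieces at once, together with the maps between
them.

Wehrung~\cite{CLP} proved that CLP has a negative answer, and
R\r{u}\v{z}i\v{c}ka~\cite{Ruz} brought the size of the counterexample down to
the optimal value~$\aleph_2$. So Pudl\'ak's program fails for some infinite
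diagram. However, these proofs exhibit no \emph{finite} diagram for which it
fails: the size of the configuration that they use depends on the lengths of
certain chains in a hypothetical representation. Wehrung asked whether there is
such a diagram indexed by a finite lattice \cite[Problem~4]{CLP}. He returned
to the question in \cite[Section~11.3]{Poset}, where he also asked whether
finite lattices suffice for the representation. We answer both questions.

\subsection{Lifting diagrams with respect to the congruence functor}
Let $\vec D$ be a diagram of \jzs s indexed by a poset. A \emph{lifting}
of~$\vec D$ is a diagram~$\vec L$ of lattices, indexed by the same poset, such
that $\Conc\vec L$ is naturally isomorphic to~$\vec D$. For diagrams of finite
distributive \jzs s, the closest earlier results are the following
(see~\cite{Surv} for more background).
\begin{itemize}
\item[(1)] Square diagrams have liftings. More precisely, a lifting of the
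three lower vertices by finite lattices extends to the whole square. This
amalgamation theorem is due to T\r{u}ma~\cite{Tuma} and, in this generality,
to Gr\"atzer, Lakser, and Wehrung~\cite{GLW}.

\item[(2)] T\r{u}ma and Wehrung~\cite{TuWe} found a diagram, indexed by the
three-dimensional cube, with no lifting by lattices with almost permutable
congruences. Hence the atomistic lattices used in~(1) do not suffice in
dimension three.

\item[(3)] The same authors~\cite{Bowtie} found a diagram with no lifting at
all. It is indexed by a finite poset which is not a lattice.

\item[(4)] Wehrung~\cite{Poset} represented all diagrams indexed by a finite
lattice by diagrams of \emph{posets} with semilattice-valued measures. These
measures need not be compatible with joins and meets, so they do not define
congruences.
\end{itemize}
To our knowledge, the existence of liftings was open already for the
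three-dimensional cube. Our result is the following; it is proved in
Theorems~\ref{T:Main} and~\ref{T:Posets}.

\begin{mainthm}
Every diagram of finite distributive \jzs s and \jzh s, indexed by a finite
lattice, has a lifting by finite lattices. More generally, all such diagrams
indexed by a given finite poset~$P$ have liftings if and only if every interval
of~$P$ is a lattice, and in that case they have liftings by finite lattices.
\end{mainthm}

Thus no diagram indexed by a finite lattice accounts for the failure of CLP.
On the other hand, Theorem~\ref{T:Countable} gives a diagram with no lifting
whose index lattice is countable and has finite principal ideals.

\subsection{Basic notation and terminology}
We put $[n]=\set{1,\dots,n}$. In a poset, $\dn x$ is the set of all elements
below~$x$, and a \emph{lower subset} is a union of such sets. A \emph{diagram}
$\vec D=\seq{D_i,\varphi_{i,j}}$ indexed by a poset consists of objects~$D_i$
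and morphisms $\varphi_{i,j}\colon D_i\to D_j$, for $i\leq j$, with
$\varphi_{i,i}=\id$ and $\varphi_{j,k}\varphi_{i,j}=\varphi_{i,k}$.

A \emph{semilattice diagram} will always be a diagram of finite distributive
\jzs s and \jzh s. Its objects are thus finite distributive lattices, but its
maps need not preserve meets. A diagram is \emph{unital} if its maps preserve
the largest element. We denote by $\J(D)$ the set of nonzero join-irreducible
elements of a finite distributive lattice~$D$; these elements are join-prime.

For an algebra~$A$, we denote by $\Con A$ its congruence lattice and by
$\Theta(x,y)$ the congruence generated by a pair $\seq{x,y}$. For an
equivalence relation~$\theta$ on~$A$ and a set~$X$, we denote by~$\theta^X$ the
componentwise equivalence on~$A^X$, and also its restriction to any subset
of~$A^X$.

\section{Structure of the proof}\label{S:Structure}

\subsection{First obstacle: partial liftings need not extend}
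As in~\cite{Poset}, we proceed upwards through the index lattice. Suppose that
lattices~$A_i$ have been built for all $i<\ell$. Each $q\in\J(D_\ell)$
determines a quotient of each~$A_i$, and in order to build~$A_\ell$ we must
embed these quotients, compatibly, into a single lattice. If~$\ell$ has two
lower covers, this is J\'onsson's amalgamation theorem for
lattices~\cite{Jons}. With three lower covers there may be no amalgam, even at
the level of measured posets \cite[Example~10.6]{Poset}.

The remedy in~\cite{Poset} is to maintain strong conditions on the part already
built. We impose no condition of that kind. Instead, each time a new
index~$\ell$ is reached, we \emph{replace} the whole lifting obtained so far by
a new one, for which all the required amalgams exist.

\subsection{The chessboard transform}
Let $c_1,\dots,c_N$ be the lower covers of~$\ell$. An index $i<\ell$ determines
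the set of those $t\in[N]$ with $i\nleq c_t$. View these~$t$ as rows of a
board with $N$ rows and $N-1$ columns, and place one rook in each of them, no
two in the same column. The new lattice~$A'_i$ consists of certain antitone
maps from the poset of these placements to~$A_i$ (Section~\ref{S:Transform}).

For the three-dimensional cube, this reads as follows. The bottom lattice is
unchanged. A lattice at an atom is replaced by the set of its pairs $x\geq y$
that have an element of the bottom lattice between them. A lattice at a coatom
is replaced by its square, and the two atoms below it are mapped into that
square with \emph{opposite} orders of the coordinates. In particular, the new
diagram need not contain the old one.

In Section~\ref{S:Amalg} we prove that the transform of any diagram of
embeddings has an amalgam. That amalgam has one coordinate for each permutation
of~$[N]$.

\subsection{Second obstacle: too many congruences}
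The lattice~$A'_i$ is a subdirect power of~$A_i$, so its congruence lattice is
too large. We correct this by adding isotone unary operations that move one
coordinate to another. These operations have to be defined at all higher
indices as well, including the amalgam. This is possible because of a
homogeneity property of the board: after deleting the rows and columns of some
rooks, what remains does not depend on where those rooks stood. We obtain a
lifting by lattices with operations in Section~\ref{S:Induction}, and we remove
the operations in Section~\ref{S:Elim}.

\section{Diagrams of lattices with operations}\label{S:Expanded}

\begin{definition}
An \emph{expanded diagram}, indexed by a finite poset, consists of the
following data:
\begin{enumerate}
\item a diagram $\vec A=\seq{A_i,e_{i,j}}$ of finite lattices and
zero-preserving lattice homomorphisms;
\item for each index~$k$, a finite set of \emph{symbols born at~$k$}, these
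sets being pairwise disjoint;
\item for each symbol~$f$ born at~$k$ and each $j\geq k$, an isotone self-map
of~$A_j$, also denoted by~$f$, such that $e_{i,j}f=fe_{i,j}$ whenever
$k\leq i\leq j$.
\end{enumerate}
We regard~$A_j$ as an algebra whose operations are $\vee$, $\wedge$, and all
the symbols born at or below~$j$. Congruences of~$A_j$ refer to that algebra.
\end{definition}

\begin{definition}
An expanded diagram~$\vec A$ \emph{lifts} a semilattice diagram
$\vec D=\seq{D_i,\varphi_{i,j}}$ if there are isomorphisms
$\varepsilon_i\colon\Con A_i\to D_i$ such that the \emph{Boolean values}
$\bve{x}{y}=\varepsilon_i\Theta(x,y)$ satisfy
\begin{equation}\label{Eq:Nat}
\bve{e_{i,j}(x)}{e_{i,j}(y)}=\varphi_{i,j}\bigl(\bve{x}{y}\bigr),
\qquad\text{for all }i\leq j\text{ and }x,y\in A_i.
\end{equation}
We call such a lifting \emph{grounded} if for every index~$i$ and every
$p\in\J(D_i)$ there is $x\in A_i$ with $\bve{x}{0}=p$.
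\end{definition}

Principal congruences join-generate~$\Con A_i$. Hence, when there are no
symbols, \eqref{Eq:Nat} says exactly that~$\vec A$ is a lifting in the sense of
the Introduction. The congruence of~$A_i$ corresponding to $\ba\in D_i$ is
$\setm{\seq{x,y}}{\bve{x}{y}\leq\ba}$.

\begin{remark}\label{R:Tight}
Let $A$ and~$B$ be finite algebras, possibly of different types, with
$B\subseteq A^X$ for a finite set~$X$, and suppose that some projection maps~$B$
onto~$A$. Say that~$B$ is a \emph{tight power} of~$A$ if the congruences of~$B$
are exactly the relations~$\theta^X$, for $\theta\in\Con A$. In that case
$\theta\mapsto\theta^X$ is an isomorphism. So an isomorphism $\Con A\to D$
induces an isomorphism $\Con B\to D$, whose Boolean values are
\begin{equation}\label{Eq:Power}
\bve{g}{h}=\bigvee_{s\in X}\bve{g(s)}{h(s)},\qquad\text{for all }g,h\in B.
\end{equation}
\end{remark}

\section{The chessboard transform}\label{S:Transform}

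In this section and the next one, we fix a finite lattice~$\Lambda$, a nonempty
proper lower subset~$\Lambda'$, and a minimal element~$\ell$ of
$\Lambda\setminus\Lambda'$. We denote the lower covers of~$\ell$ by
$c_1,\dots,c_N$. We also fix a unital expanded diagram~$\vec A$ indexed
by~$\Lambda'$. We assume that for each $k\in\Lambda'$, some symbol born at~$k$
acts as the identity on all~$A_j$ with $j\geq k$. Adding such symbols does not
change any congruence lattice.

For $j\in\Lambda'$, put
\[
T(j)=\setm{t\in[N]}{j\wedge\ell\nleq c_t}.
\]
As $j\wedge\ell<\ell$, the set~$T(j)$ has at most $N-1$ elements. It increases
with~$j$, and $T(c_t)=[N]\setminus\set{t}$. Denote by~$S_j$ the set of all
one-to-one maps $T(j)\to[N-1]$, ordered componentwise. These are the rook
placements of Section~\ref{S:Structure}; they are faces of a chessboard
complex in the sense of~\cite{BLVZ}. The set~$S_j$ is nonempty, and the
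restriction map $S_j\to S_i$ is surjective whenever $i\leq j$.

For $s,s'\in S_j$ and $X\subseteq[N]$, put
\[
\Delta(s,s')=\setm{t\in T(j)}{s(t)\neq s'(t)},\qquad
j^X=\begin{cases}
j\wedge\bigwedge_{t\in X}c_t,&\text{if }j<\ell,\\
j,&\text{otherwise.}
\end{cases}
\]
If $i<\ell$ and $t\notin T(i)$, then $i\leq c_t$. It follows that
\begin{equation}\label{Eq:Index}
i^{X\cap T(i)}\leq j^X,\qquad\text{for all }i\leq j\text{ in }\Lambda'
\text{ and all }X\subseteq[N].
\end{equation}

\begin{definition}\label{D:Transform}
We denote by~$A'_j$ the set of all maps $g\colon S_j\to A_j$ such that for all
$s\leq s'$ in~$S_j$, putting $n=j^{\Delta(s,s')}$, there is $w\in A_n$ with
\[
g(s')\leq e_{n,j}(w)\leq g(s).
\]
We call~$w$ an \emph{interpolant} for~$g$ at $\seq{s,s'}$. For $i\leq j$ and
$g\in A'_i$, we define
\[
e'_{i,j}(g)(s)=e_{i,j}\bigl(g(s\res T(i))\bigr),\qquad\text{for all }s\in S_j.
\]
\end{definition}

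Joins and meets of interpolants are interpolants, so~$A'_j$ is a sublattice
of~$A_j^{S_j}$. As~$\vec A$ is unital, an interpolant always exists when
$g(s)=1$ or $g(s')=0$. In particular, $A'_j$ contains the characteristic
function of every lower subset of~$S_j$. By~\eqref{Eq:Index}, $e'_{i,j}$
maps~$A'_i$ to~$A'_j$. So we have a unital diagram of finite lattices.

Now we define the operations. Let~$f$ be a symbol of~$\vec A$ born at~$k$, and
let $a,b\in S_k$. Denote by~$\gamma$ the permutation of~$[N]$ that satisfies
$\gamma\circ b=a$ and is increasing on the complement of the range of~$b$.
Observe that $\gamma(N)=N$. We introduce a symbol~$f_{a,b}$, born at~$k$. For
$j\geq k$, $g\in A'_j$, and $s\in S_j$, we put
\begin{equation}\label{Eq:Op}
f_{a,b}(g)(s)=\begin{cases}
f\bigl(g(\gamma\circ s)\bigr),&\text{if }s\res T(k)=b,\\
1,&\text{if }s\res T(k)<b,\\
0,&\text{if }s\res T(k)\nleq b.
\end{cases}
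\end{equation}

\begin{lemma}
The lattices~$A'_j$, the maps~$e'_{i,j}$, and the symbols~$f_{a,b}$ form a
unital expanded diagram~$\vec A'$.
\end{lemma}

\begin{proof}
It is clear from~\eqref{Eq:Op} that~$f_{a,b}$ is isotone and commutes with the
maps~$e'_{i,j}$, for $k\leq i\leq j$. We must verify that $f_{a,b}(g)\in A'_j$
for each $g\in A'_j$. Let $s\leq s'$ in~$S_j$. If $s\res T(k)<b$ or
$s'\res T(k)\nleq b$, then~$1$, respectively~$0$, is an interpolant. Otherwise,
both~$s$ and~$s'$ extend~$b$. Then $X=\Delta(s,s')$ is disjoint from~$T(k)$, so
$k\leq j^X$ by~\eqref{Eq:Index}. Furthermore, the values of~$s$ and~$s'$ on~$X$
lie outside the range of~$b$, so $\gamma\circ s\leq\gamma\circ s'$ and
$\Delta(\gamma\circ s,\gamma\circ s')=X$. Let $w\in A_{j^X}$ be an interpolant
for~$g$ at that pair. As $k\leq j^X$, the element~$f(w)$ is defined, and it is
an interpolant for~$f_{a,b}(g)$ at $\seq{s,s'}$.
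\end{proof}

We call~$\vec A'$ the \emph{chessboard transform} of~$\vec A$. For $a\in S_j$
and $x\in A_j$, denote by~$\eta_a(x)$ the map on~$S_j$ with value~$x$ at~$a$,
value~$1$ strictly below~$a$, and value~$0$ elsewhere. If $s<s'$, then
$\eta_a(x)(s)=1$ or $\eta_a(x)(s')=0$. Hence~$\eta_a$ is a lattice embedding
from~$A_j$ into~$A'_j$.

\begin{lemma}\label{L:Tight}
The algebra~$A'_j$ is a tight power of~$A_j$, for every $j\in\Lambda'$.
\end{lemma}

\begin{proof}
By~\eqref{Eq:Op}, $\theta^{S_j}$ is a congruence of~$A'_j$ for each
$\theta\in\Con A_j$. Conversely, let $\beta\in\Con A'_j$. The identity
symbol~$\id$ born at~$j$ satisfies $\id_{a,b}(g)=\eta_b(g(a))$, for all
$a,b\in S_j$ and $g\in A'_j$. Therefore, the lattice congruence
\[
\theta=\setm{\seq{x,y}\in A_j\times A_j}{\seq{\eta_a(x),\eta_a(y)}\in\beta}
\]
does not depend on~$a$, and $\beta\subseteq\theta^{S_j}$. If~$f$ is born at
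$k\leq j$ and $b=a\res T(k)$, then
$\eta_a(f(x))=\id_{a,a}(f_{b,b}(\eta_a(x)))$ for all $x\in A_j$. So~$\theta$ is
compatible with~$f$, and thus $\theta\in\Con A_j$.

Now let $g\leq h$ in~$A'_j$ be congruent modulo~$\theta^{S_j}$. List~$S_j$ as
$s_1,\dots,s_n$ in such a way that each set $\set{s_1,\dots,s_r}$ is a lower
subset, let~$\chi_r$ be the characteristic function of that set, and put
$g_r=g\vee(h\wedge\chi_r)$. So $g_0=g$ and $g_n=h$. The polynomial
$z\mapsto g\vee(h\wedge(\chi_{r-1}\vee z))$ sends $\eta_{s_r}(g(s_r))$
to~$g_{r-1}$ and $\eta_{s_r}(h(s_r))$ to~$g_r$. Hence
$\seq{g_{r-1},g_r}\in\beta$ for each~$r$, and so $\seq{g,h}\in\beta$.
\end{proof}

\begin{proposition}\label{P:StillLifts}
If~$\vec A$ is a grounded lifting of a semilattice diagram, then so
is~$\vec A'$, with Boolean values given by~\eqref{Eq:Power}.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:Tight} and Remark~\ref{R:Tight}. Condition~\eqref{Eq:Nat}
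follows from~\eqref{Eq:Power} and the surjectivity of the restriction maps
$S_j\to S_i$. If~$a$ is minimal in~$S_j$, then
$\bve{\eta_a(x)}{0}=\bve{x}{0}$, so~$\vec A'$ is grounded.
\end{proof}

\section{Amalgamating the transform}\label{S:Amalg}

Throughout this section, we assume in addition that
$\Lambda'=\setm{i\in\Lambda}{i<\ell}$ and that all the maps~$e_{i,j}$ are
one-to-one. Then the maps~$e'_{i,j}$ are one-to-one as well.

Put $L_t=A_{c_t}$, for $t\in[N]$. For distinct $t,u\in[N]$, we define
$\rho_{t,u}\colon L_t\to L_u$ as follows. Put $n=c_t\wedge c_u$. Given
$x\in L_t$, let~$w$ be the largest element of~$A_n$ such that
$e_{n,c_t}(w)\leq x$, and put $\rho_{t,u}(x)=e_{n,c_u}(w)$. The following
properties are immediate.
\begin{itemize}
\item[(R1)] $\rho_{t,u}$ preserves binary meets and the largest element.
\item[(R2)] $\rho_{u,t}\rho_{t,u}(x)\leq x$, for all $x\in L_t$.
\item[(R3)] $\rho_{t,u}e_{i,c_t}=e_{i,c_u}$, for all $i\leq c_t\wedge c_u$.
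\item[(R4)] $f\rho_{t,u}(x)\leq\rho_{t,u}f(x)$, for all $x\in L_t$ and every
symbol~$f$ born at or below $c_t\wedge c_u$.
\end{itemize}

Denote by~$\Sigma$ the set of all permutations of~$[N]$. Put
$\lambda(\pi)=\pi^{-1}(N)$ and
$\Sigma_t=\setm{\pi\in\Sigma}{\lambda(\pi)=t}$. We identify~$\Sigma_t$
with~$S_{c_t}$, by restriction to $[N]\setminus\set{t}$. So~$A'_{c_t}$ is a
$0,1$-sublattice of~$L_t^{\Sigma_t}$.

\begin{definition}
A \emph{path} from~$\tau$ to~$\pi$ in~$\Sigma$ is a sequence
$R=\seq{\pi_0,\dots,\pi_m}$, with $m\geq0$, $\pi_0=\tau$, and $\pi_m=\pi$, for
which there are \emph{steps}
\[
1\leq n_1<n_2<\dots<n_m<N
\]
such that $\pi_r=(n_r\ N)\circ\pi_{r-1}$ for each $r\in[m]$. Here $(n\ N)$
denotes a transposition. The \emph{labels} of~$R$ are the elements
$t_r=\lambda(\pi_r)$, and we put
\[
\rho_R=\rho_{t_{m-1},t_m}\circ\dots\circ\rho_{t_0,t_1}
\colon L_{t_0}\to L_{t_m}.
\]
For $m=0$, this is the identity map.
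\end{definition}

As the steps are distinct, we have $\tau(t_r)=n_r=\pi(t_{r-1})$ for each
$r\in[m]$. Hence the labels are distinct, and all the~$\pi_r$ agree outside the
set of labels. As the steps increase, $\tau(t_r)<\pi(t_r)$ whenever $0<r<m$. We
record the consequence that we shall use.

\begin{lemma}\label{L:Move}
Let $i<\ell$, and let~$R$ be a path from~$\tau$ to~$\pi$ whose first and last
labels lie outside~$T(i)$. Then $\tau\res T(i)\leq\pi\res T(i)$ in~$S_i$, and
these two maps differ exactly at those labels of~$R$ that lie in~$T(i)$. \qed
\end{lemma}

Put $Q=\prod_{\pi\in\Sigma}L_{\lambda(\pi)}$. For $x\in Q$, denote by
$x|_t\in L_t^{\Sigma_t}$ the restriction of~$x$ to~$\Sigma_t$. For
$y\in L_t^{\Sigma_t}$, define $y^\flat\in Q$ by
\begin{equation}\label{Eq:Flat}
y^\flat(\pi)=\bigwedge\setm{\rho_R(y(\tau))}
{\tau\in\Sigma_t\text{ and }R\text{ is a path from }\tau\text{ to }\pi}.
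\end{equation}
By~(R1), the map $y\mapsto y^\flat$ preserves binary meets and the largest
element. A path with both ends in~$\Sigma_t$ has length zero, so
$y^\flat|_t=y$. Finally, put
\[
M=\setm{x\in Q}{(x|_t)^\flat\leq x\text{ for all }t\in[N]}.
\]
This set contains the largest element of~$Q$ and is closed under meets.
Hence it is a finite lattice, with the same meets as~$Q$.

\begin{lemma}\label{L:Closed}
For each $t\in[N]$, the map $y\mapsto y^\flat$ is a $0,1$-lattice embedding
from~$L_t^{\Sigma_t}$ into~$M$. Furthermore,
\begin{equation}\label{Eq:Adj}
y^\flat\leq x\ \Longleftrightarrow\ y\leq x|_t,\qquad
\text{for all }y\in L_t^{\Sigma_t}\text{ and }x\in M.
\end{equation}
\end{lemma}

\begin{proof}
We first prove that $x=y^\flat$ belongs to~$M$. Let $u\in[N]$, and let
$R=\seq{\pi_0,\dots,\pi_m}$ be a path from $\tau\in\Sigma_t$ to~$\pi$, with
steps~$n_r$ and labels~$t_r$. We must prove that
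\begin{equation}\label{Eq:Goal}
(x|_u)^\flat(\pi)\leq\rho_R(y(\tau)).
\end{equation}
Given~$r$, we write $R_1=\seq{\pi_0,\dots,\pi_r}$ and
$R_2=\seq{\pi_r,\dots,\pi_m}$.

If $u=t_r$ for some~$r$, then two applications of~\eqref{Eq:Flat} give
\[
(x|_u)^\flat(\pi)\leq\rho_{R_2}(x(\pi_r))\leq\rho_{R_2}\rho_{R_1}(y(\tau))
=\rho_R(y(\tau)).
\]
Suppose that~$u$ is not a label. Then all the~$\pi_r$ take the same value~$n$
at~$u$, and $n\notin\set{n_1,\dots,n_m,N}$. Let~$r$ be the number of steps
smaller than~$n$. The permutation $\sigma=(n\ N)\circ\pi_r$ belongs
to~$\Sigma_u$. By the choice of~$r$, both $\seq{\pi_0,\dots,\pi_r,\sigma}$ and
$\seq{\sigma,\pi_r,\dots,\pi_m}$ are paths. Therefore,
\[
(x|_u)^\flat(\pi)\leq\rho_{R_2}\rho_{u,t_r}(x(\sigma))
\leq\rho_{R_2}\rho_{u,t_r}\rho_{t_r,u}\rho_{R_1}(y(\tau)),
\]
and~\eqref{Eq:Goal} follows from~(R2). So $y^\flat\in M$.

Now let $x\in M$ be arbitrary. If $y^\flat\leq x$, then
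$y=y^\flat|_t\leq x|_t$. If $y\leq x|_t$, then
$y^\flat\leq(x|_t)^\flat\leq x$. This proves~\eqref{Eq:Adj}, which implies that
$y\mapsto y^\flat$ preserves joins and zero as a map into~$M$. We already know
that it is one-to-one and that it preserves meets and the largest element.
\end{proof}

\begin{lemma}\label{L:Agree}
If $i\leq c_t\wedge c_u$ and $g\in A'_i$, then
$e'_{i,c_t}(g)^\flat=e'_{i,c_u}(g)^\flat$.
\end{lemma}

\begin{proof}
Put $y=e'_{i,c_t}(g)$ and $z=e'_{i,c_u}(g)$. By symmetry and~\eqref{Eq:Adj}, it
suffices to prove that $z(\pi)\leq\rho_R(y(\tau))$ for every path~$R$ from
$\tau\in\Sigma_t$ to $\pi\in\Sigma_u$. Put $s=\tau\res T(i)$ and
$s'=\pi\res T(i)$. By Lemma~\ref{L:Move}, $s\leq s'$, and each label of~$R$
lies either in $\Delta(s,s')$ or outside~$T(i)$. Hence $n=i^{\Delta(s,s')}$
lies below~$c_v$ for every label~$v$ of~$R$. Let $w\in A_n$ be an interpolant
for~$g$ at $\seq{s,s'}$. Using~(R3), we get
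\[
z(\pi)\leq e_{n,c_u}(w)=\rho_R(e_{n,c_t}(w))\leq\rho_R(y(\tau)).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:Isotone}
Let $h=f_{a,b}$ be a symbol of~$\vec A'$ born at~$k$, let
$t,u\in[N]\setminus T(k)$, and let $y\in A'_{c_t}$ and $z\in A'_{c_u}$. If
$z^\flat\leq y^\flat$, then $h(z)^\flat\leq h(y)^\flat$.
\end{lemma}

\begin{proof}
By~\eqref{Eq:Adj}, it suffices to prove that
\begin{equation}\label{Eq:Goal2}
h(z)(\pi)\leq\rho_R\bigl(h(y)(\tau)\bigr),
\end{equation}
for every path $R=\seq{\pi_0,\dots,\pi_m}$ from $\tau\in\Sigma_t$ to
$\pi\in\Sigma_u$. By Lemma~\ref{L:Move}, $\tau\res T(k)\leq\pi\res T(k)$. If
$\tau\res T(k)<b$, then the right hand side of~\eqref{Eq:Goal2} is~$1$. If
$\pi\res T(k)\nleq b$, then the left hand side is~$0$.

In the remaining case, both~$\tau$ and~$\pi$ extend~$b$. By
Lemma~\ref{L:Move}, no label of~$R$ lies in~$T(k)$. Hence each step
$n_r=\tau(t_r)$ lies outside the range of~$b$. The permutation~$\gamma$
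of~\eqref{Eq:Op} is increasing there and it fixes~$N$. So
$\seq{\gamma\circ\pi_0,\dots,\gamma\circ\pi_m}$ is a path, with
steps~$\gamma(n_r)$ and with the same labels as~$R$. From
$z^\flat\leq y^\flat$ we thus get
\[
z(\gamma\circ\pi)\leq\rho_R\bigl(y(\gamma\circ\tau)\bigr).
\]
Apply~$f$ to this inequality. As $k\leq c_v$ for every label~$v$,
Property~(R4) yields
$f(z(\gamma\circ\pi))\leq\rho_R\bigl(f(y(\gamma\circ\tau))\bigr)$, which
is~\eqref{Eq:Goal2}.
\end{proof}

We collect these lemmas in the amalgamation theorem announced in
Section~\ref{S:Structure}.

\begin{proposition}\label{P:Amalg}
Under the assumptions of this section, there are a finite lattice~$M$,
$0,1$-lattice embeddings $\mu_i\colon A'_i\to M$ for $i<\ell$, and an isotone
action on~$M$ of each symbol of~$\vec A'$, such that $\mu_je'_{i,j}=\mu_i$
whenever $i\leq j<\ell$, and $\mu_ih=h\mu_i$ whenever~$h$ is born at or
below~$i$.
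\end{proposition}

\begin{proof}
Put $\mu_i(g)=e'_{i,c_t}(g)^\flat$, for any~$t$ with $i\leq c_t$. By
Lemmas~\ref{L:Closed} and~\ref{L:Agree}, these maps are well defined and they
are compatible $0,1$-lattice embeddings. For a symbol~$h$ born at~$k$ and
$x\in M$, define~$h(x)$ as the join, in~$M$, of the set
\[
\setm{h(z)^\flat}{u\in[N]\setminus T(k),\ z\in A'_{c_u},\ z^\flat\leq x}.
\]
This map is isotone. By Lemma~\ref{L:Isotone}, $h(y^\flat)=h(y)^\flat$ whenever
$k\leq c_t$ and $y\in A'_{c_t}$. Hence $\mu_ih=h\mu_i$ for all $i\geq k$.
\end{proof}

\section{Liftings by lattices with operations}\label{S:Induction}

\begin{proposition}\label{P:Unital}
Every unital semilattice diagram~$\vec D$ indexed by a finite
lattice~$\Lambda$ has a grounded lifting by a unital expanded diagram.
\end{proposition}

\begin{proof}
We prove the statement for the restriction of~$\vec D$ to each lower
subset~$\Lambda'$ of~$\Lambda$, by induction on the size of~$\Lambda'$.
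Let~$\vec A$ be a unital grounded lifting over~$\Lambda'$, and let~$\ell$ be
minimal in $\Lambda\setminus\Lambda'$. We construct such a lifting over
$\Lambda'\cup\set{\ell}$, a poset in which~$\ell$ is maximal.

First, we attach a nontrivial finite lattice~$M_q$ to each $q\in\J(D_\ell)$. If
$\Lambda'$ is empty, let~$M_q$ be the two-element chain. Suppose that~$\Lambda'$
is nonempty. Add identity symbols to~$\vec A$, and form the chessboard
transform~$\vec A'$. By Proposition~\ref{P:StillLifts}, it is again a unital
grounded lifting over~$\Lambda'$.

Fix $q\in\J(D_\ell)$. As~$q$ is join-prime, the relation
\[
\theta_i=\setm{\seq{x,y}\in A_i\times A_i}
{q\nleq\varphi_{i,\ell}(\bve{x}{y})}
\]
is a congruence of~$A_i$, for each $i<\ell$. By~\eqref{Eq:Nat}, $\theta_i$ is
the inverse image of~$\theta_j$ under~$e_{i,j}$, for $i\leq j<\ell$. So the
quotients $B_i=A_i/\theta_i$ form a unital expanded diagram~$\vec B$ with
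one-to-one maps. They are nontrivial, because
$\varphi_{i,\ell}(\bve{0}{1})=1$. Let~$M_q$ be the amalgam of~$\vec B'$ given
by Proposition~\ref{P:Amalg}. The canonical projections, applied componentwise,
define homomorphisms $A'_i\to B'_i$ that commute with the transition maps and
with the operations~\eqref{Eq:Op}. By composition we obtain compatible
homomorphisms $\mu_{i,q}\colon A'_i\to M_q$, which preserve the bounds and the
operations. By~\eqref{Eq:Power} and the join-primeness of~$q$,
\begin{equation}\label{Eq:Kernel}
\mu_{i,q}(g)\neq\mu_{i,q}(h)\ \Longleftrightarrow\
q\leq\varphi_{i,\ell}(\bve{g}{h}),\qquad\text{for all }g,h\in A'_i.
\end{equation}

Now put $A'_\ell=\prod_{q\in\J(D_\ell)}M_q$ and
$e'_{i,\ell}(g)=\seq{\mu_{i,q}(g)}_q$. The symbols born below~$\ell$ act
componentwise on~$A'_\ell$. Denote by~$1_p$ the element with~$1$ at the
place~$p$ and~$0$ elsewhere. For $p\leq q$ in~$\J(D_\ell)$ and $z\in M_q$, we
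add a symbol born at~$\ell$, acting by the isotone map
\[
f_{p,q,z}(x)=\begin{cases}0,&\text{if }x_q\leq z,\\
1_p,&\text{otherwise.}\end{cases}
\]

For $\ba\in D_\ell$, let $x\equiv_{\ba}y$ mean that $x_q=y_q$ for all
$q\nleq\ba$. This relation is compatible with the componentwise operations. It
is also compatible with~$f_{p,q,z}$: if $q\nleq\ba$, then this map is constant
on each class, and if $q\leq\ba$, then $0\equiv_{\ba}1_p$. As each~$M_q$ is
nontrivial, $\ba\mapsto{\equiv_{\ba}}$ is an order-embedding from~$D_\ell$
into~$\Con A'_\ell$.

To see that it is onto, let $\beta\in\Con A'_\ell$, and let~$X$ be the set of
all~$q$ such that some pair in~$\beta$ differs at the place~$q$. For $q\in X$,
pick $\seq{x,y}\in\beta$ with $x_q\nleq y_q$. Applying~$f_{p,q,y_q}$, we get
$\seq{1_p,0}\in\beta$ for all $p\leq q$. Hence~$X$ is a lower subset
of~$\J(D_\ell)$, so $X=\J(D_\ell)\cap\dn\ba$ where $\ba=\bigvee X$.
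Clearly~$\beta$ is contained in~$\equiv_{\ba}$. Conversely,
$w=\bigvee_{q\in X}1_q$ is congruent to~$0$ modulo~$\beta$, and
$x\equiv_{\ba}y$ implies $x\vee w=y\vee w$, whence $\seq{x,y}\in\beta$.

We have obtained an isomorphism $\Con A'_\ell\to D_\ell$, with Boolean values
\[
\bve{x}{y}=\bigvee\setm{q\in\J(D_\ell)}{x_q\neq y_q}.
\]
Therefore, \eqref{Eq:Kernel} gives~\eqref{Eq:Nat} for $j=\ell$. Finally,
$\bve{1_p}{0}=p$ for each~$p$, so the lifting is grounded.
\end{proof}

To remove the unitality assumption we add new largest elements and then
restrict to ideals, as in~\cite{Poset}. The control of congruences on these
ideals is the argument of P\'alfy and Pudl\'ak~\cite{PaPu} for the range of an
idempotent polynomial.

\begin{proposition}\label{P:General}
Every semilattice diagram~$\vec D$ indexed by a finite lattice is lifted by an
expanded diagram.
\end{proposition}

\begin{proof}
Denote by~$1_i$ the largest element of~$D_i$. Adjoin to each~$D_i$ a new
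largest element, and let the transition maps preserve it. Let~$\vec A$ be a
grounded lifting of the resulting unital diagram. The set
$B_i=\setm{x\in A_i}{\bve{x}{0}\leq1_i}$ is an ideal of~$A_i$, say
$B_i=\dn b_i$, and~$e_{i,j}$ maps~$B_i$ into~$B_j$.

For each index~$k$ and each of the finitely many unary polynomial functions of
the algebra~$A_k$, choose an expression~$P$ defining that function. For
$j\geq k$, denote by~$P_j$ the polynomial of~$A_j$ obtained by
applying~$e_{k,j}$ to the constants of~$P$. We introduce a symbol born at~$k$,
acting on~$B_j$ by $x\mapsto P_j(x)\wedge e_{k,j}(b_k)$. With these symbols in
place of the old ones, $\vec B$ is an expanded diagram.

Every congruence of~$A_j$ restricts to a congruence of~$B_j$. For
$\beta\in\Con B_j$, denote by~$\beta^*$ the congruence of~$A_j$ generated
by~$\beta$; observe that $\varepsilon_j(\beta^*)\leq1_j$. The pairs
$\seq{x,y}$ of elements of~$A_j$ such that
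\[
\seq{P(x)\wedge b_j,P(y)\wedge b_j}\in\beta\quad
\text{for every unary polynomial }P\text{ of }A_j
\]
form a congruence of~$A_j$ whose restriction to~$B_j$ is~$\beta$.
Hence~$\beta^*$ restricts to~$\beta$. Conversely, let $\alpha\in\Con A_j$ with
$\varepsilon_j(\alpha)\leq1_j$. As~$\vec A$ is grounded, $\alpha$ is a join of
congruences $\Theta(x,0)$ with $x\in B_j$, so it is generated by its
restriction to~$B_j$. Therefore, $\beta\mapsto\varepsilon_j(\beta^*)$ is an
isomorphism from~$\Con B_j$ onto~$D_j$. It gives each pair of elements of~$B_j$
the same Boolean value as in~$A_j$, so~\eqref{Eq:Nat} holds for~$\vec B$.
\end{proof}

\section{Eliminating the operations}\label{S:Elim}

The construction of this section is modeled on the Boolean triples of
Gr\"atzer and Wehrung~\cite{M3L}. Let~$L$ be a finite lattice and let
$f\colon L\to L$ be isotone. The \emph{guards} of a tuple $x\in L^6$ are the
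following eleven joins:
\begin{gather*}
x_a\vee x_b\quad(1\leq a<b\leq4),\qquad
x_a\vee x_5\vee x_6\quad(1\leq a\leq4),\\
x_1\vee x_2\vee x_3\vee x_4\vee x_5.
\end{gather*}
For $p\in[5]$, let~$\bar x_p$ be the meet of all the guards in which~$x_p$
occurs. Then put
\[
\bar x_6=x_6\vee(\bar x_1\wedge\bar x_2\wedge\bar x_3\wedge\bar x_4)
\vee\bigl(f(\bar x_1)\wedge\bar x_2\wedge\bar x_5\bigr).
\]
The map $x\mapsto\bar x$ is isotone, and $x\leq\bar x$. For each $p\in[6]$, the
element~$\bar x_p$ lies below every guard in which~$x_p$ occurs. For $p=6$,
this holds because the guard $x_a\vee x_5\vee x_6$ lies above~$x_6$,
$\bar x_a$, and~$\bar x_5$. So~$\bar x$ has the same guards as~$x$, and it
follows that $x\mapsto\bar x$ is a closure operator.

Denote by $K(L,f)$ the lattice of closed tuples. Its meet is computed
componentwise, and its join is the closure of the componentwise join. Constant
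tuples are closed, so they form a $0,1$-sublattice isomorphic to~$L$.

\begin{lemma}\label{L:K}
The lattice $K=K(L,f)$ is a tight power of the algebra
$\seq{L,\vee,\wedge,f}$.
\end{lemma}

\begin{proof}
The operations of~$K$ are given by terms in $\vee$, $\wedge$, and~$f$.
So~$\theta^6$ is a congruence of~$K$ for every congruence~$\theta$ of
$\seq{L,\vee,\wedge,f}$.

Denote by~$\kappa_p(z)$ the tuple with~$z$ at the place~$p$ and~$0$ elsewhere.
It is closed. Indeed, for each $a\leq5$ distinct from~$p$, some guard
involves~$x_a$ but not~$x_p$; and each of the two meets in the definition
of~$\bar x_6$ involves at least two of the places $1,\dots,5$.
Hence~$\kappa_p$ is a lattice embedding from~$L$ into~$K$, and each $x\in K$
satisfies
\[
x\wedge\kappa_p(1)=\kappa_p(x_p)\qquad\text{and}\qquad
x=\bigvee_{p\in[6]}\kappa_p(x_p).
\]
Let $\beta\in\Con K$, and denote by~$\theta_p$ its inverse image
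under~$\kappa_p$. By the equations above, $\seq{x,y}\in\beta$ if and only if
$\seq{x_p,y_p}\in\theta_p$ for all $p\in[6]$.

Let $a\in[4]$ and $p\in\set{5,6}$. Denote by~$y$ the tuple with~$1$ at the
three places in $[4]\setminus\set{a}$ and~$0$ elsewhere. Direct computation
shows that for each $z\in L$, the following hold, the joins being evaluated
in~$K$:
\begin{enumerate}
\item the component of $\kappa_a(z)\vee\bar y$ at the place~$p$ is~$z$;
\item the component of $\kappa_p(z)\vee\bar y$ at the place~$a$ is~$z$;
\item $\kappa_1(z)\vee\kappa_2(1)\vee\kappa_5(1)=\seq{z,1,0,0,1,f(z)}$.
\end{enumerate}
(In the first two cases, the guard $x_a\vee x_5\vee x_6$ of the tuple to be
closed equals~$z$, and all its other guards equal~$1$.) By the first two
statements, $\theta_a=\theta_p$. So all the~$\theta_p$ are equal to a single
lattice congruence~$\theta$, and $\beta=\theta^6$. By the third statement,
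$\theta$ is compatible with~$f$.
\end{proof}

\begin{proposition}\label{P:Elim}
If a semilattice diagram is lifted by an expanded diagram~$\vec A$, then it has
a lifting by finite lattices and zero-preserving homomorphisms. This lifting
can be taken unital if~$\vec A$ is unital.
\end{proposition}

\begin{proof}
It suffices to remove one symbol~$f$, say born at~$k$. Put $A^*_j=K(A_j,f)$ if
$j\geq k$, and let~$A^*_j$ be the lattice of all constant tuples in~$A_j^6$
otherwise. For $i\leq j$, apply~$e_{i,j}$ componentwise. This defines a lattice
homomorphism $A^*_i\to A^*_j$: if $i\geq k$, because~$e_{i,j}$ commutes with
the closure operators, and otherwise because the constant tuples form a
sublattice of~$A^*_j$. It preserves each bound that~$e_{i,j}$ preserves. Let
each symbol $g\neq f$ send~$x$ to the constant tuple with value~$g(x_1)$. We
obtain an expanded diagram with one symbol fewer.

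For an equivalence relation~$\theta$ on~$A_j$, the relation~$\theta^6$ is
compatible with the new action of~$g$ if and only if~$\theta$ is compatible
with the old one. Hence, by Lemma~\ref{L:K}, each~$A^*_j$ is a tight power
of~$A_j$. Condition~\eqref{Eq:Nat} follows from~\eqref{Eq:Power}.
\end{proof}

\section{The lifting theorem}\label{S:Main}

Propositions~\ref{P:Unital}, \ref{P:General}, and~\ref{P:Elim} together prove
our main result.

\begin{theorem}\label{T:Main}
Let~$\Lambda$ be a finite lattice, and let $\vec D=\seq{D_i,\varphi_{i,j}}$ be
a $\Lambda$-indexed diagram of finite distributive \jzs s and \jzh s. Then
there is a $\Lambda$-indexed diagram~$\vec L$ of finite lattices and
zero-preserving lattice homomorphisms such that $\Conc\vec L$ is naturally
isomorphic to~$\vec D$. If~$\vec D$ is unital, then~$\vec L$ can be taken
unital.
\end{theorem}

We now pass to arbitrary finite index posets. In the two negative results
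below, we keep the notation $\bve{x}{y}$ for liftings by arbitrary lattices,
and we use the following standard fact. If $u\leq v$ in a lattice and
$\seq{u,v}\in\alpha_0\vee\alpha_1$ for congruences $\alpha_0$ and~$\alpha_1$,
then there is a chain $u=z_0\leq z_1\leq\dots\leq z_n=v$ whose consecutive
pairs lie alternately in~$\alpha_0$ and in~$\alpha_1$.

\begin{theorem}\label{T:Posets}
The following are equivalent, for a finite poset~$P$.
\begin{itemize}
\item[(i)] Every $P$-indexed semilattice diagram has a lifting by finite
lattices.
\item[(ii)] Every $P$-indexed semilattice diagram has a lifting by lattices.
\item[(iii)] Every interval $[x,y]$ of~$P$ is a lattice.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

(iii)$\Rightarrow$(i). Let $\vec D=\seq{D_x,\varphi_{x,y}}$ be indexed by~$P$.
By Theorem~\ref{T:Main}, it suffices to extend~$\vec D$, along
$x\mapsto\dn x$, to the lattice of all lower subsets of~$P$.

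If two elements of~$\dn z$ have a common lower bound~$x$, then their join in
$[x,z]$ is also their least upper bound in~$\dn z$. By induction, every
nonempty subset~$C$ of~$\dn z$ whose comparability graph is connected has a
least upper bound in~$\dn z$. That element is the only minimal upper bound
of~$C$ in~$P$ that lies below~$z$.

For a lower subset~$U$, denote by~$X_U$ the set of all pairs $\seq{C,y}$,
where~$C$ is a connected component of~$U$ and~$y$ is a minimal upper bound
of~$C$ in~$P$. Put $E_U=\prod_{\seq{C,y}\in X_U}D_y$. Write
$\seq{C,y}\leq\seq{C',y'}$ if $C\subseteq C'$ and $y\leq y'$. For
$U\subseteq V$, define a \jzh\ $\psi_{U,V}\colon E_U\to E_V$ by
\[
\psi_{U,V}(\ba)_{\seq{C',y'}}=\bigvee\setm{\varphi_{y,y'}(\ba_{\seq{C,y}})}
{\seq{C,y}\in X_U\text{ and }\seq{C,y}\leq\seq{C',y'}}.
\]
Clearly $\psi_{U,U}=\id$. Let $U\subseteq V\subseteq W$, and let
$\seq{C,y}\in X_U$ lie below $\seq{C'',y''}\in X_W$. Let~$C'$ be the component
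of~$V$ containing~$C$, and let~$y'$ be its least upper bound in~$\dn y''$.
As~$y$ is the least upper bound of~$C$ in~$\dn y''$, we get
$\seq{C,y}\leq\seq{C',y'}\leq\seq{C'',y''}$. It follows that
$\psi_{V,W}\psi_{U,V}=\psi_{U,W}$. Finally, $X_{\dn x}=\set{\seq{\dn x,x}}$, so
this diagram extends~$\vec D$.

(ii)$\Rightarrow$(iii). The argument is a variant of the one in~\cite{Bowtie}.
Suppose that an interval $I=[o,z]$ is not a lattice. Then some $a,b\in I$ have
two distinct minimal upper bounds $c,d\in I$. We define a diagram on the
six-element poset $B=\set{o,a,b,c,d,z}$. Let $D_o=D_z=\set{0,1}$, let~$D_a$
and~$D_b$ be the powerset of~$[2]$, and let~$D_c$ and~$D_d$ be the powerset of
$[2]\times[2]$. All maps preserve~$0$ and~$1$. The maps from~$D_a$ to~$D_c$
and~$D_d$ are $X\mapsto X\times[2]$, and those from~$D_b$ are
$Y\mapsto[2]\times Y$. The map $D_c\to D_z$ sends a set to~$1$ exactly when it
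meets the diagonal. The map $D_d\to D_z$ sends a set to~$1$ exactly when it
meets the complement of the diagonal. This diagram commutes.

Suppose that it has a lifting~$\vec L$; we omit the transition maps from the
notation. Pick $u<v$ in~$L_o$, so $\bve{u}{v}=1$. There are chains
$u=x_0\leq\dots\leq x_m=v$ in~$L_a$ and $u=y_0\leq\dots\leq y_n=v$ in~$L_b$ in
which the Boolean value of each consecutive pair is contained in a singleton.
Fix $i<m$ and $j<n$, and say $\bve{x_i}{x_{i+1}}\subseteq\set{\alpha}$ and
$\bve{y_j}{y_{j+1}}\subseteq\set{\beta}$. The two elements
\[
x_i\vee(x_{i+1}\wedge y_j)\qquad\text{and}\qquad
x_i\vee(x_{i+1}\wedge y_{j+1})
\]
can be formed both in~$L_c$ and in~$L_d$. In either lattice, they are congruent
modulo $\Theta(x_i,x_{i+1})$ and modulo $\Theta(y_j,y_{j+1})$, so their Boolean
value is contained in $\set{\seq{\alpha,\beta}}$. One of the two maps to~$D_z$
sends this singleton to~$0$. Hence the two elements are equal in~$L_z$.
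Letting~$j$ vary, we get $x_i=x_{i+1}$ in~$L_z$. So $u=v$ in~$L_z$, although
the map $D_o\to D_z$ preserves~$1$; a contradiction.

It remains to extend this diagram to~$P$. There is an isotone retraction
from~$I$ onto~$B$: send $x\in I\setminus B$ to $z$, $a$, $b$, or~$o$, according
to whether~$x$ lies above both~$a$ and~$b$, above~$a$ only, above~$b$ only, or
above neither. Composition with that retraction extends the diagram to~$I$.
As~$I$ is convex, we may extend it further by putting $D_x=\set{0}$ for
$x\in P\setminus I$. The resulting diagram has no lifting.
\end{proof}

Our last result shows that the finiteness of~$\Lambda$ in
Theorem~\ref{T:Main} cannot be weakened to the finiteness of its principal
ideals, even for countable~$\Lambda$. It adapts the erosion method
of~\cite{CLP}. We use the following facts from \cite[Section~4]{CLP}. There are
nontrivial distributive $\seq{\vee,0,1}$-semilattices~$\cG(X)$, for
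$X\subseteq\omega$, with~$\cG(X)$ a $\seq{\vee,0,1}$-subsemilattice of~$\cG(Y)$
whenever $X\subseteq Y$. There are also elements
$\ba_0^\xi,\ba_1^\xi\in\cG(\set{\xi})$ with $\ba_0^\xi\vee\ba_1^\xi=1$, for
$\xi\in\omega$, and the following \emph{Evaporation Lemma} holds.
\begin{quote}
Let $\alpha,\beta,\delta\in\omega$ be distinct, let $i,j\in\set{0,1}$, and let
$\bx\in\cG(\omega\setminus\set{\beta})$,
$\by\in\cG(\omega\setminus\set{\alpha})$, and
$\bz\in\cG(\omega\setminus\set{\delta})$. If $\bz\leq\bx\vee\by$,
$\bx\leq\ba_0^\delta,\ba_i^\alpha$, and $\by\leq\ba_1^\delta,\ba_j^\beta$, then
$\bz=0$.
\end{quote}

\begin{theorem}\label{T:Countable}
There is a unital diagram of finite distributive \jzs s and embeddings, indexed
by the lattice of all finite subsets of~$\omega$, that has no lifting by
lattices.
\end{theorem}

\begin{proof}
By the lemma of Ershov and Pudl\'ak~\cite{Ersh,Pudl}, every finite subset of a
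distributive \jzs\ is contained in a finite distributive \jz-subsemilattice.
So we can choose inductively, for each finite $X\subseteq\omega$, such a
subsemilattice~$D_X$ of~$\cG(X)$ that contains~$1$, all~$D_Y$ with
$Y\subsetneq X$, and all~$\ba_i^\xi$ with $\xi\in X$. The transition maps are
the inclusions.

Let~$\vec L$ be a lifting. By~\eqref{Eq:Nat}, its maps are embeddings, so we
may treat them as inclusions, and Boolean values lie in~$\cG(\omega)$. Pick
$u<v$ in~$L_\varnothing$. For each~$\xi$, choose a chain
$u=z_0^\xi\leq\dots\leq z_{n_\xi}^\xi=v$ in~$L_{\set{\xi}}$ such that
$\bve{z_r^\xi}{z_{r+1}^\xi}$ lies below~$\ba_0^\xi$ for even~$r$ and
below~$\ba_1^\xi$ for odd~$r$. Put $n=n_0$ and $X_k=\set{2,\dots,k+1}$. For
$0\leq k\leq n$, we shall construct $x_k\in L_{X_k}$ such that
\[
u\leq x_k<v\qquad\text{and}\qquad x_k\vee z^0_{n-k}=v.
\]
For $k=n$ these conditions contradict each other, which will finish the proof.

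Put $x_0=u$. Given~$x_k$, with $k<n$, put $\alpha=k+2$. Let~$x$ be the last
element distinct from~$v$ in the chain of all $x_k\vee z_r^\alpha$, and put
$y=x_k\vee z^0_{n-k-1}$. Then $\bve{x}{v}\leq\ba_i^\alpha$ and
$\bve{y}{v}\leq\ba_j^0$ for some $i,j\in\set{0,1}$. Put
$\bz=\bve{x\vee y}{v}$ and
\[
\bx=\bigvee_{r\text{ even}}\bve{x\vee z_r^1}{x\vee z_{r+1}^1},\qquad
\by=\bigvee_{r\text{ odd}}\bve{y\vee z_r^1}{y\vee z_{r+1}^1}.
\]
As the elements $x\vee z_r^1$ lie in $[x,v]$, we have
$\bx\leq\ba_0^1,\ba_i^\alpha$. Similarly, $\by\leq\ba_1^1,\ba_j^0$. The chain
of all $x\vee y\vee z_r^1$ shows that $\bz\leq\bx\vee\by$. Furthermore,
\[
\bx\in\cG(X_k\cup\set{\alpha,1}),\qquad\by\in\cG(X_k\cup\set{0,1}),\qquad
\bz\in\cG(X_k\cup\set{\alpha,0}).
\]
The Evaporation Lemma, with $\beta=0$ and $\delta=1$, gives $\bz=0$. Hence
$x\vee z^0_{n-k-1}=x\vee y=v$, and we put $x_{k+1}=x$.
\end{proof}

\section{Concluding remarks}

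\subsection{Relation with CLP}
Every finite part of the diagram of Theorem~\ref{T:Countable} has a lifting, by
Theorem~\ref{T:Main}. The proof of Theorem~\ref{T:Countable} shows why these
liftings cannot be assembled: the chain chosen in~$L_{\set{0}}$ must get longer
as more indices are included. In particular, some enlargement of the lattices
already built, such as the one performed by the chessboard transform, is
unavoidable.

Gillibert and Wehrung~\cite{GiWe} turn unliftable diagrams into
nonrepresentable objects by means of \emph{condensates}, which are directed
colimits of finite products of vertices of a diagram. The functor~$\Conc$
preserves finite products and directed colimits. Hence, by
Theorem~\ref{T:Main}, every condensate of a semilattice diagram indexed by a
finite lattice is the congruence semilattice of a locally finite lattice. So
no such condensate is a counterexample to CLP.

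\subsection{Restricting the lattices}
By~\cite{TuWe}, the lattices in Theorem~\ref{T:Main} cannot always be taken
with permutable congruences; in particular, they cannot always be taken
relatively complemented. Our construction gives no control over lattice
identities. We do not know whether every semilattice diagram indexed by a
finite lattice has a lifting by locally finite lattices from one fixed proper
variety.

\subsection{Infinite index lattices}
The lattice of Theorem~\ref{T:Countable} contains cubes of every finite
dimension. We do not know whether all semilattice diagrams indexed by the
lattice $\omega\times\omega\times\omega$ have liftings. Our induction does not
apply there, because it would replace some of the lattices infinitely many
times.

\end{document}
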